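# A short proof that finitely generated simple vigorous groups are two-generated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bleak, Elliott and Hyde proved that every finitely generated simple vigorous group of homeomorphisms of Cantor space is generated by two elements of finite order, one of which may have any prescribed order $n\ge2$. We give a short proof directly from the definitions. It shows, at no extra cost, that one generator may be any prescribed nontrivial element.

## 1. Introduction

Let $X$ be Cantor space. A permutation of $X$ is *supported in* $W\subseteq X$ if it fixes every point outside $W$. A group $G\le\operatorname{Homeo}(X)$ is *vigorous* if, for every clopen $W\subseteq X$ and all nonempty proper clopen subsets $B,C$ of $W$, some $g\in G$ supported in $W$ satisfies $gB\subseteq C$.

**Theorem A** (Bleak–Elliott–Hyde [2, Theorem 5.15]). *Let $G\le \operatorname{Homeo}(X)$ be finitely generated, simple and vigorous, and let $n\ge 2$. Then $G=\langle\sigma,\zeta\rangle$ for some $\sigma$ of finite order and some $\zeta$ of order $n$.*

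### Previous work

The proof in [2] has five ingredients:

1. the theory of approximately full groups, including isomorphisms from $G$ onto rigid stabilisers and a criterion for simplicity (Section 4);
2. simplicity and finite generation of the rigid stabilisers of clopen sets, and a gluing lemma for overlapping ones (Section 5.1);
3. a homology group of clopen sets, used to construct a suitable partition of $X$ (Section 5.2.1 and Lemma 5.13);
4. the realisation of finite alternating groups in $G$, deduced from approximate fullness (Lemma 5.12);
5. a spacing argument that recovers many commutators from one element (Lemma 5.14 and the proof of Theorem 5.15).

An earlier proof, described in [2] as elementary but more complicated, is in Hyde's thesis [4].

Stronger statements are now known. Donoven and Harper [3] proved that every nontrivial element lies in a generating pair in the Higman–Thompson groups $V_n$ and $V_n'$ and the Brin–Thompson groups $nV$. For every $G$ as in Theorem A, Bleak, Donoven, Harper and Hyde proved that $G$ is generated by two elements of any prescribed orders $m\ge2$ and $n\ge3$ [1, Theorem 1]. They also proved that every nontrivial element generates $G$ together with a conjugate of one fixed element of order $30$ [1, Theorem 11]. Their paper builds on the machinery above and on a refinement of Theorem A extracted from its original proof [1, Sections 2.1–2.3].

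### What is new

The contribution of this note is a new proof. It dispenses with ingredients 1–3 entirely, and obtains ingredient 4 from the definition of vigour by one commutator identity. No result from the papers above is used. We prove the following statement, from which Theorem A follows at once.

**Theorem B.** *Let $G\le \operatorname{Homeo}(X)$ be finitely generated, simple and vigorous. For every nontrivial $\zeta\in G$ there is $\sigma\in G$ of finite order with $G=\langle\sigma,\zeta\sigma\zeta^{-1}\rangle$. In particular, $G=\langle\sigma,\zeta\rangle$.*

The last assertion also follows from [1, Theorem 11]. We do not recover the sharper control of orders in [1].

Here is the idea. We first choose generators of $G$, each fixing some clopen set pointwise. We then choose an element $s$ that cycles one small set $A$ through all these fixed sets. Powers of $s$ conjugate all the generators to elements supported in $U=X\setminus A$, so no gluing or exact partition is needed. The only role of $\zeta$ is to conjugate $s$ to an element giving many disjoint translates of $U$. Using these translates, we store the generators in a single involution $d$ commuting with $s$, and take $\sigma=sd$.

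### Conventions

Maps act on the left, and $[a,b]=aba^{-1}b^{-1}$. Permutations supported in disjoint sets commute. If $a$ is supported in $W$, then $gag^{-1}$ is supported in $gW$, where it sends $gx$ to $gax$. Thus, for such an $a$, the conjugate $gag^{-1}$ depends only on $g|_W$.

## 2. Two lemmas

The first lemma adapts the classical fact that two permutations whose supports share exactly one point have a $3$-cycle as their commutator.

**Lemma 1.** *Let $G$ be vigorous, let $m\ge3$, and let $E_0,\dots,E_{m-1}$ be pairwise disjoint nonempty clopen sets. Then $G$ contains a copy of $\operatorname{Alt}(m)$ supported in $\bigcup_i E_i$. If $m$ is odd, then $G$ contains an element $s$ of order $m$ with $s^iE_0\subseteq E_i$ for $0\le i<m$.*

*Proof.* Put $a_0=1$. For $1\le i<m$, vigour gives $a_i\in G$ supported in $E_0\cup E_i$ with $a_iE_0\subseteq E_i$. Identify the symmetric group on $\{0,\dots,m-1\}$ with a subgroup of $\operatorname{Homeo}(X)$ by letting $\pi$ act as
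$$a_ix\longmapsto a_{\pi(i)}x\qquad(x\in E_0,\ 0\le i<m)$$
and fix all other points. The transposition $t_i=(0\ i)$ is then supported in $E_0\cup E_i$.

Let $i,j\ge1$ be distinct. The maps $a_i$ and $t_i$ agree on $E_0$, and both fix $E_j$ pointwise. As $a_j$ is supported in $E_0\cup E_j$, we get $a_ia_ja_i^{-1}=t_ia_jt_i^{-1}$. Likewise $a_j$ and $t_j$ agree on $E_0\cup E_i$, so $a_jt_i^{-1}a_j^{-1}=t_jt_i^{-1}t_j^{-1}$. Therefore
$$[a_i,a_j]=[t_i,a_j]=[t_i,t_j].$$
The left side lies in $G$, and the right side is a $3$-cycle on $\{0,i,j\}$. These $3$-cycles generate $\operatorname{Alt}(m)$. For odd $m$, take $s=(0\ 1\ \cdots\ m-1)$. ∎

The second lemma is a standard device going back to B. H. Neumann and H. Neumann [5]. A variant is ingredient 5 of [2], from which we also take the idea of generating $G$ by commutators of torsion elements.

**Lemma 2.** *Let $h,z_0,\dots,z_r$ be permutations of $X$, with every $z_l$ supported in a set $U$. Suppose that the sets $h^eU$, for integers $|e|<2^r$, are pairwise disjoint. Put*
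$$d=\prod_{l=0}^{r}h^{2^l-1}\,z_l\,h^{1-2^l}.$$
*Then $[z_i,z_j]\in\langle h,d\rangle$ for all $i\ne j$.*

*Proof.* The factors of $d$ have disjoint supports. So the conjugate $d_i=h^{1-2^i}dh^{2^i-1}$ is the product of $z_i$ and a permutation supported in
$$W_i=\bigcup_{l\ne i}h^{2^l-2^i}U.$$
A nonzero difference $2^l-2^i$ determines both $l$ and $i$, as its sign and binary expansion show. Hence $U$, $W_i$ and $W_j$ are pairwise disjoint when $i\ne j$, and therefore $[d_i,d_j]=[z_i,z_j]$. ∎

## 3. Proof of the theorems

*Proof of Theorem B.*

**Step 1: the element $s$.** Apply Lemma 1 to five disjoint nonempty clopen sets that do not cover $X$. Since $\operatorname{Alt}(5)$ contains noncommuting involutions, we obtain noncommuting involutions $x,y\in G$ that fix a common nonempty clopen set pointwise. By simplicity the conjugates of $[x,y]$ generate $G$, and by finite generation finitely many of them suffice. Thus
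$$G=\langle[x_1,y_1],\dots,[x_k,y_k]\rangle,$$
where $x_i,y_i\in G$ are involutions that both fix a nonempty clopen set $E_i$ pointwise.

Put $r=2k$ and fix an odd integer $m>2^{r+1}$. Set $E_i=X$ for $i=0$ and for $k<i<m$. Nonempty clopen sets are infinite, so we can choose distinct points, one in each of $E_0,\dots,E_{m-1}$. Shrinking the $E_i$ to clopen neighbourhoods of these points, we may assume that they are pairwise disjoint. Put
$$A=E_0,\qquad U=X\setminus A.$$

Lemma 1 gives $s\in G$ of order $m$ with $s^iA\subseteq E_i$ for $0\le i<m$. In particular, $A,sA,\dots,s^{m-1}A$ are pairwise disjoint. The involutions
$$z_i=s^{-i}x_is^i,\qquad z_{k+i}=s^{-i}y_is^i\qquad(1\le i\le k)$$
fix $A$ pointwise, so they are supported in $U$. Moreover,
$$G=\langle s,[z_1,z_{k+1}],\dots,[z_k,z_{2k}]\rangle.\tag{1}$$

**Step 2: the element $h$.** Since $\zeta\ne1$, some nonempty clopen set $Y$ is disjoint from $\zeta Y$. Vigour gives $g\in G$ with $gU\subseteq Y$. It suffices to prove the theorem for a conjugate of $\zeta$, so we replace $\zeta$ by $g^{-1}\zeta g$. Now $U\cap\zeta U=\varnothing$, that is, $U\subseteq\zeta A$.

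Put $h=\zeta s\zeta^{-1}$. Then $h^eU\subseteq\zeta s^eA$ for every integer $e$, so
$$h^eU\cap h^fU=\varnothing\quad\text{whenever }e\not\equiv f\pmod m.\tag{2}$$
In particular, $h^eU\subseteq X\setminus U=A$ for $0<e<m$.

**Step 3: the element $\sigma$.** Define elements of $G$ by
$$w=\prod_{l=1}^{r}h^{2^l-1}\,z_l\,h^{1-2^l},\qquad d=\prod_{j=0}^{m-1}s^jws^{-j},\qquad \sigma=sd.$$
By (2), the factors of $w$ are involutions supported in disjoint subsets of $A$. So $w$ is an involution supported in $A$. The factors of $d$ are therefore involutions supported in the disjoint sets $s^jA$, and conjugation by $s$ permutes them cyclically. Hence $d$ is an involution commuting with $s$. As $m$ is odd, $\sigma$ has order $2m$, and
$$\sigma^m=d,\qquad\sigma^{m+1}=s.$$
Thus $H=\langle\sigma,\zeta\sigma\zeta^{-1}\rangle$ contains $d$, $s$ and $h$.

Finally, put $z_0=\prod_{j=1}^{m-1}s^jws^{-j}$. This element is supported in $sA\cup\dots\cup s^{m-1}A\subseteq U$, and
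$$d=z_0w=\prod_{l=0}^{r}h^{2^l-1}\,z_l\,h^{1-2^l}.$$
By (2) and the inequality $m>2^{r+1}$, Lemma 2 applies. So $H$ contains $[z_i,z_{k+i}]$ for $1\le i\le k$, and (1) gives $H=G$. ∎

*Proof of Theorem A.* By Lemma 1, $G$ contains a copy of $\operatorname{Alt}(2n)$. Let $\zeta$ be a product of two disjoint $n$-cycles in this copy. Then $\zeta$ has order $n$, and Theorem B supplies $\sigma$. ∎

## 4. Remarks

1. Step 1 does not involve $\zeta$. So in Theorem B the order of $\sigma$ can be taken to be $2m$ for any odd $m$ exceeding a bound that depends only on $G$.

2. Finite generation is used only to choose finitely many commutators in Step 1. If $G$ is any simple vigorous group and $F\subseteq G$ is finite, choose them instead to generate a subgroup containing $F$. The same argument then gives, for each $n\ge2$, an element $\sigma$ of finite order and an element $\zeta$ of order $n$ with $F\subseteq\langle\sigma,\zeta\rangle\le G$.
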